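\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath,fullpage,times}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{algo}
  {\par\medskip\hrule height 0.8pt\smallskip
   \noindent\textbf{Input:} A unique game.\quad\textbf{Output:} A labeling.
   \begin{enumerate}\itemsep=0pt}
  {\end{enumerate}\hrule height 0.8pt\medskip}

\title{How to Play Semi-Random Unique Games Using Random Hyperplanes\\[4pt]
\large A Short Proof of the Kolla--Makarychev--Makarychev Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Kolla, Makarychev, and Makarychev that
semi-random instances of Unique Games can be solved in polynomial time. The original proof controls
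all solutions of a semidefinite program by dimension reduction and nets. We instead cut the vectors
with random hyperplanes, bound the finitely many possible outcomes by a linear inequality, and take
expectations. Two hyperplanes suffice when the corrupted edges are random, and $O(\log k)$ suffice
when the constraints are random, where $k$ is the number of labels.

The proof covers all three semi-random models. It also lowers the average degree needed to satisfy a
$1-\delta$ fraction of the constraints from $\tilde\Omega(\log k)\,\delta^{-3}$ to
$C\delta^{-2}\log k$.
\end{abstract}

\section{Introduction}
An instance of Unique Games consists of a graph $G=(V,E)$ with $n$ vertices and $m$ edges, the label
set $[k]=\{0,\dots,k-1\}$, and a permutation $\pi_{uv}$ of $[k]$ on each edge $(u,v)$. A labeling
$x:V\to[k]$ \textit{satisfies} the edge if $x_v=\pi_{uv}(x_u)$, and \textit{violates} it otherwise.
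The value of a labeling is the fraction of edges that it satisfies.

Khot~\cite{Kho02} conjectured that, for large $k$, it is NP-hard to tell instances of value close to
$1$ from instances of value close to $0$. A proof was recently announced in~\cite{OAI}. On the
algorithmic side, Charikar, Makarychev, and Makarychev~\cite{CMM1} showed how to find a labeling of
value $1-O(\sqrt{\eps\log k})$ when one of value $1-\eps$ exists. This guarantee is void once
$\eps\gg 1/\log k$. Arora, Khot, Kolla, Steurer, Tulsiani, and Vishnoi~\cite{AKK} removed the
dependence on $k$ for expanders, and hence for random graphs.

Kolla, Makarychev, and Makarychev~\cite{KMM} studied the problem on arbitrary graphs, in semi-random
models like those of Blum and Spencer~\cite{BS} and Feige and Kilian~\cite{FK}. An instance is built
by choosing a graph, placing satisfiable constraints on it, selecting an $\eps$ fraction of the edges,
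and corrupting their constraints. They showed that randomness in any one of the last three steps makes
the problem easy, even if an adversary controls the other steps. (The three resulting models are
defined in Section~\ref{sec:models}.) We give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a randomized polynomial-time algorithm with the following
property. Let $k\geq 3$ and $\delta\geq C\max(\eps,\log k/\sqrt{k})$. Given an instance from any of
the three models, on a graph with average degree at least $C\delta^{-2}\log k$, the algorithm finds a
labeling of value at least $1-\delta$ with probability at least $1-e^{-n}-2^{-n}$.
\end{theorem}

This is Theorem~1.1 of~\cite{KMM}, except that the degree required there is
$\tilde\Omega(\log k)\,\delta^{-3}$. It follows from Theorems~\ref{thm:one}, \ref{thm:two},
and~\ref{thm:three}, which treat one model each. Indeed, we may assume that $\delta<1$. For large $C$,
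this gives $\eps\leq 1/30$ and $m\geq n$. Each of the three theorems provides an algorithm that, with
probability at least $1-e^{-n}$ over the instance, violates in expectation at most
$$O\Bigl(\eps m+\sqrt{nm\log k}+\frac{m\log k}{\sqrt k}\Bigr)\leq\frac{\delta m}{4}$$
edges. Its expected running time is bounded by a polynomial, and we stop it at four times this bound.
By Markov's inequality, it still finds a labeling of value at least $1-\delta$ with probability at least
$1/2$. We run each algorithm $n$ times and return the best labeling.

Apart from textbook facts, the only result that we use without proof is the worst-case algorithm
of~\cite{CMM1}, which plays the same role in~\cite{KMM}.

Techniques related to those of~\cite{KMM} were later applied to graph partitioning~\cite{MMV1},
correlation clustering~\cite{MMV2}, and independent sets~\cite{MMT}, but we know of no other proof of
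the theorem itself. The argument closest to ours is that of McKenzie, Mehta, and Trevisan~\cite{MMT}.
Following Gu\'edon and Vershynin~\cite{GV}, they use Grothendieck's inequality to reduce a claim about
all vector solutions to a union bound over signs. In our setting, a direct use of that inequality gives
an additive error of $O(\sqrt{nm})$ in place of $O(n)$, and so requires degree of order $\log^2 k$.

\subsection{Brief Overview of the Proof}
We keep the algorithmic framework of~\cite{KMM}: their crude SDP and its exchange argument in the first
model, their deletion of long edges in the second, and their direct rounding in the third. The main
work in~\cite{KMM} lies in two probabilistic statements about all SDP solutions at once. We replace
both proofs.

The first statement says that a random set of edges never carries much more than its share of the
total squared length. In~\cite{KMM}, it is proved with the Johnson--Lindenstrauss lemma, a net, and
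estimates of the resulting distortion. We observe that the squared angle between two vectors is
proportional to the probability that \textit{two} independent random hyperplanes both separate them.
So the statement is an average of statements about pairs of cuts, and there are at most $4^n$ such pairs
(Lemma~\ref{lem:cuts}).

The second statement says that few edges with random constraints are short. Here the vectors have
different lengths. The proof in~\cite{KMM} groups them by length, selects a group, normalizes it,
embeds it in a net of size $k^{O(1)}$, discards distorted vertices, and applies a martingale
inequality. We also spend $O(\log k)$ bits on each vector, but we use them to \textit{guess} the
permutations. One exponential moment bounds the number of correct guesses (Lemma~\ref{lem:sketch}).
The bound is linear, so averaging it over a random threshold handles all lengths together. The bits
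are the hyperplane sketches of Charikar~\cite{Cha}, and the threshold is used as in~\cite{CMM2}.

Finally, the first model needs a rounding procedure. In~\cite{KMM}, an SDP solution and an LP solution
are rounded jointly. We separate the two. We color the vectors by Gaussian thresholds, as
in~\cite{KMS,CMM2}, and observe that what remains is the Uniform Metric Labeling problem of Kleinberg
and Tardos~\cite{KT}.

\section{Notation and Preliminaries}
Throughout, $m\geq n$, and all constants in $O(\cdot)$ are absolute. Each edge has a fixed orientation
$(u,v)$. As usual, we treat SDP solutions and Gaussian samples as exact. All our algorithms run in
expected polynomial time.

\subsection{Random Hyperplanes}
For nonzero vectors $a$ and $b$, let $\rho(a,b)\in[0,1]$ be the angle between them divided by $\pi$.
A uniformly random hyperplane through the origin separates $a$ and $b$ with probability
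$\rho(a,b)$~\cite{GW}. For unit vectors, $1-\langle a,b\rangle=2\sin^2(\pi\rho(a,b)/2)$, and so
\begin{equation}\label{eq:angle}
2\rho(a,b)^2\leq 1-\langle a,b\rangle\leq 5\rho(a,b)^2 .
\end{equation}

\subsection{Standard SDP for Unique Games}\label{sec:sdp}
Given a vector $u_i$ for each vertex $u$ and label $i$, define the length of an edge by
$$\ell_{uv}=\sum_i\|u_i-v_{\pi_{uv}(i)}\|^2 .$$
The edge is \textit{short} if $\ell_{uv}\leq 1/64$, and \textit{long} otherwise. The standard SDP
minimizes $\sum_{(u,v)\in E}\ell_{uv}$. It requires that the vectors of each vertex $u$ be pairwise
orthogonal, with $\sum_i\|u_i\|^2=1$.

A labeling $x$ gives a feasible solution in which $u_{x_u}$ is a fixed unit vector and all other
vectors are zero. Satisfied edges then have length $0$, and violated edges have length $2$. Hence, if
some labeling violates at most $\eps m$ edges, an optimal solution has at most $128\eps m$ long edges.

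\begin{theorem}[Charikar, Makarychev, and Makarychev~\cite{CMM1}]\label{thm:cmm}
There is a randomized polynomial-time algorithm that, given a unique game with at most $m$ edges in
which some labeling violates at most $t$ edges, finds a labeling that violates $O(\sqrt{tm\log k})$
edges in expectation.
\end{theorem}

\subsection{Uniform Metric Labeling}
In this problem, each vertex $u$ has a nonempty list of colors, and each color $c$ on the list has a
price $w_u(c)\geq 0$. A solution $y$ picks a color $y_u$ from each list. Let $W(y)=\sum_u w_u(y_u)$,
and let $B(y)$ be the number of edges $(u,v)$ with $y_u\neq y_v$. We recall the following result
together with its proof.

\begin{lemma}[Kleinberg and Tardos~\cite{KT}]\label{lem:kt}
There is an algorithm that finds a random solution $y$ with $\E[W(y)+B(y)]\leq W(y^*)+2B(y^*)$ for
every solution $y^*$.
\end{lemma}
\begin{proof}
By linear programming, find distributions $p_u$ on the lists that minimize
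$\sum_u\langle w_u,p_u\rangle+\sum_{(u,v)\in E}\|p_u-p_v\|_1$. The minimum is at most
$W(y^*)+2B(y^*)$. Draw independent uniform pairs $(c,r)$, where $c$ is a color and $r\in[0,1]$.
Vertex $u$ accepts a pair if $r<p_u(c)$, and $y_u$ is the color of the first pair that it accepts. Then
$y_u$ has distribution $p_u$. The first pair accepted by $u$ or $v$ is accepted by only one of them
with probability $\|p_u-p_v\|_1/\sum_c\max(p_u(c),p_v(c))$. Hence
$\Pr(y_u\neq y_v)\leq\|p_u-p_v\|_1$.
\end{proof}

\subsection{Models}\label{sec:models}
In each model of~\cite{KMM}, the adversary first fixes the graph and a \textit{planted} labeling,
which satisfies all initial constraints. The constraints on a set $E_\eps$ of \textit{corrupted} edges
are then replaced. The adversary sees the random choices made so far.
\begin{enumerate}
\item \textbf{Random Edges, Adversarial Constraints.} The initial constraints are adversarial. Each
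edge joins $E_\eps$ independently with probability $\eps$. The new constraints are adversarial.
\item \textbf{Adversarial Edges, Random Constraints.} The initial constraints and the set $E_\eps$ are
adversarial, with $|E_\eps|\leq\eps m$. The new constraints are independent uniformly random
permutations.
\item \textbf{Random Initial Constraints.} The initial constraints are independent, and each is uniform
among the permutations that the planted labeling satisfies. The set $E_\eps$ and the new constraints
are adversarial, with $|E_\eps|\leq\eps m$.
\end{enumerate}
In the analysis, we rename the labels of each vertex so that its planted label is $0$. Thus
$\pi_{uv}(0)=0$ for all $(u,v)\notin E_\eps$.

\section{Random Edges, Adversarial Constraints}

\begin{theorem}\label{thm:one}
Let $k\geq 3$ and $\eps\leq 1/30$. There is an algorithm that, with probability at least $1-e^{-n}$
over an instance from the first model, violates $O(\eps m+\sqrt{nm\log k}+m/k)$ edges in expectation.
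\end{theorem}

We use the crude SDP of~\cite{KMM}, written in terms of inner products:
\begin{align*}
&\text{max} && \sum_{(u,v)\in E}\ \sum_{i\in[k]}\langle u_i,v_{\pi_{uv}(i)}\rangle\\
&\text{subject to} && u_0,\dots,u_{k-1}\text{ are orthonormal} && \text{for all } u\in V,\\
&&& \langle u_i,v_j\rangle+\langle u_i,v_{j'}\rangle\leq 1
  && \text{for all } u,v\in V \text{ and } i,j,j'\in[k] \text{ with } j\neq j'.
\end{align*}
We first show that the vectors of the planted labels are close along a typical edge. We then round the
solution.

\begin{theorem}\label{thm:close}
Let $\eps\leq 1/30$. With probability at least $1-e^{-n}$, we have $|E_\eps|\leq 2\eps m+3n$, and every
optimal solution of the crude SDP satisfies $\sum_{(u,v)\in E}\rho(u_0,v_0)^2\leq 45n$.
\end{theorem}

\subsection{Planted Vectors are Close: Proof of Theorem~\ref{thm:close}}

\begin{lemma}\label{lem:cuts}
With probability at least $1-e^{-n}$, we have $|E_\eps|\leq 2\eps m+3n$, and every family of unit
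vectors $\{a_u\}_{u\in V}$ satisfies
$$\sum_{(u,v)\in E_\eps}\rho(a_u,a_v)^2\leq 2\eps\sum_{(u,v)\in E}\rho(a_u,a_v)^2+3n .$$
\end{lemma}
\begin{proof}
For a fixed set $D\subseteq E$, we have
$\E\, e^{|D\cap E_\eps|}=(1+(e-1)\eps)^{|D|}\leq e^{2\eps|D|}$. By Markov's inequality,
\begin{equation}\label{eq:cuts}
|D\cap E_\eps|\leq 2\eps|D|+3n
\end{equation}
fails with probability at most $e^{-3n}$. Apply this to $D=E$ and to every intersection of two cuts of
$G$. These are at most $4^n$ sets, so with probability at least $1-e^{-n}$ all of them
satisfy~(\ref{eq:cuts}).

Fix such an $E_\eps$ and any vectors $a_u$. Two independent random hyperplanes define two cuts of $G$.
Their intersection $D$ contains $(u,v)$ with probability $\rho(a_u,a_v)^2$. Now take the expectation
of~(\ref{eq:cuts}) over the hyperplanes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:close}]
We use the exchange argument of~\cite{KMM}. Take an optimal solution, and let
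$b_{uv}=1-\langle u_0,v_0\rangle\geq 0$. Replace all the vectors $u_0$ by a single unit vector
orthogonal to the whole solution. The result is feasible, since in each affected inequality one term is
now $0$ and the other is at most $1$.

If $\pi_{uv}(0)=0$, the contribution of $(u,v)$ to the objective grows by $b_{uv}$. Otherwise the edge
is corrupted, and it loses two terms, $\langle u_0,v_j\rangle$ and $\langle u_i,v_0\rangle$, where
$i,j\neq 0$. By the SDP inequalities, each of these is at most $b_{uv}$. The objective cannot grow, so
$\sum_{E\setminus E_\eps}b_{uv}\leq 2\sum_{E_\eps}b_{uv}$. That is,
\begin{equation}\label{eq:exchange}
\sum_{E}b_{uv}\leq 3\sum_{E_\eps}b_{uv}.
\end{equation}
Let $R=\sum_E\rho(u_0,v_0)^2$. By (\ref{eq:angle}), (\ref{eq:exchange}), and Lemma~\ref{lem:cuts},
$$2R\leq 15\sum_{E_\eps}\rho(u_0,v_0)^2\leq 30\eps R+45n\leq R+45n.\qedhere$$
\end{proof}

\subsection{Rounding by Coloring}
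Let $T=\sqrt{6\ln k}$, and draw independent standard Gaussian vectors $g_1,g_2,\dots$. The
\textit{color} of a unit vector $a$ is the first index $t$ with $\langle a,g_t\rangle\geq T$. Each
index passes this test with the same probability $\alpha$, and the standard Gaussian tail bounds give
$k^{-3}/(6T)\leq\alpha\leq k^{-3}$.

\begin{lemma}\label{lem:color}
Two orthogonal unit vectors get the same color with probability at most $k^{-3}$. Any two unit vectors
$a$ and $b$ get different colors with probability at most $6T\rho(a,b)$.
\end{lemma}
\begin{proof}
Project the Gaussians onto a plane containing $a$ and $b$, and let $\mu$ be the Gaussian measure on
it. Let $H_a=\{g:\langle a,g\rangle\geq T\}$, and define $H_b$ likewise. The colors agree exactly when
the first $g_t$ in $H_a\cup H_b$ lies in $H_a\cap H_b$. If $a\perp b$, this has probability at most
$\alpha^2/\alpha\leq k^{-3}$.

In general, $H_b$ is $H_a$ rotated through the angle $\pi\rho(a,b)$. So $H_a\setminus H_b$ covers at
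most a $\rho(a,b)/2$ fraction of each circle centered at the origin. It misses the open disk of radius
$T$, whose complement has measure $e^{-T^2/2}=k^{-3}$. The colors therefore differ with probability at
most $2\mu(H_a\setminus H_b)/\alpha\leq\rho(a,b)k^{-3}/\alpha\leq 6T\rho(a,b)$.
\end{proof}

\begin{algo}
\item Solve the crude SDP, and let $c(u,i)$ be the color of $u_i$.
\item Whenever two labels of a vertex share a color, recolor all labels of that vertex with distinct
colors used nowhere else.
\item Give each vertex $u$ the list $\{c(u,i):i\in[k]\}$. Let the price of $c(u,i)$ be the number of
edges $(u,v)$ leaving $u$ with $c(u,i)\neq c(v,\pi_{uv}(i))$.
\item Find a solution $y$ by Lemma~\ref{lem:kt}. Return the labeling $x$ with $c(u,x_u)=y_u$.
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose that an edge $(u,v)$ is counted in neither $W(y)$ nor $B(y)$. Then
$$c(v,\pi_{uv}(x_u))=c(u,x_u)=c(v,x_v).$$
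The labels of $v$ have distinct colors, so the edge is satisfied. Hence $x$ violates at most
$W(y)+B(y)$ edges.

Let $s$ be the number of edges with $c(u,0)\neq c(v,0)$. The solution $y^*_u=c(u,0)$ has $B(y^*)=s$
and $W(y^*)\leq|E_\eps|+s$. By Lemma~\ref{lem:kt}, $x$ violates at most $|E_\eps|+3\,\E s$ edges in
expectation. By Lemma~\ref{lem:color}, each vertex is recolored with probability at most
$\binom k2k^{-3}\leq 1/(2k)$, and
$$\E s\leq\frac mk+6T\sum_{(u,v)\in E}\rho(u_0,v_0)\leq\frac mk+6T\sqrt{45nm}.$$
The last step uses Cauchy--Schwarz and Theorem~\ref{thm:close}. That theorem also gives
$|E_\eps|\leq 2\eps m+3n$, which completes the proof.
\end{proof}

\begin{remark}
The first model is analyzed in~\cite{KMM} for all $\eps<1/3$. Theorem~\ref{thm:main} does not need this
range, but we can reach it by using $r$ hyperplanes in place of two. Fix $\beta>0$, and write
$\rho_{uv}=\rho(u_0,v_0)$. By Hoeffding's lemma, $|D\cap E_\eps|$ is within $\beta|D|+2rn/\beta$ of
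$\eps|D|$ except with probability $2e^{-2rn}$. Take a union bound over all $r\geq1$ and the at most
$2^{rn}$ intersections of $r$ cuts, and average as before. With probability $1-O(e^{-n})$, we get
$$\Bigl|\sum_{E_\eps}\rho_{uv}^r-\eps\sum_E\rho_{uv}^r\Bigr|\leq\beta\sum_E\rho_{uv}^r+\frac{2rn}{\beta}
\qquad\text{for all } r\geq 1.$$
Expand $b_{uv}=1-\cos(\pi\rho_{uv})$ in powers of $\rho_{uv}$. Since $\rho_{uv}^r\leq b_{uv}$ for
$r\geq2$, we obtain $\sum_{E_\eps}b_{uv}\leq(\eps+O(\beta))\sum_Eb_{uv}+O(n/\beta)$. If $\beta$ is a
small constant times $1-3\eps$, then~(\ref{eq:exchange}) gives $\sum_Eb_{uv}=O(n/(1-3\eps)^2)$. So the
same algorithm violates at most $|E_\eps|+O(\sqrt{nm\log k}/(1-3\eps)+m/k)$ edges in expectation.
\end{remark}

\section{Adversarial Edges, Random Constraints}

\begin{theorem}\label{thm:two}
Let $k\geq 3$. There is an algorithm that, with probability at least $1-e^{-n}$ over an instance from
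the second model, violates $O(\eps m+\sqrt{nm\log k}+m\log k/\sqrt k)$ edges in expectation.
\end{theorem}

The algorithm is that of~\cite{KMM}.

\begin{algo}
\item Solve the standard SDP, and delete all long edges.
\item Run the algorithm of Theorem~\ref{thm:cmm} on the remaining instance.
\end{algo}

We state the key estimate in a form that also serves the third model.

\begin{theorem}\label{thm:short}
Let $k\geq 2$. Suppose that the edges of a fixed set $F\subseteq E$ carry independent uniformly random
permutations of $k$ labels. With probability at least $1-e^{-n}$, the following holds for every family
$\{u_i\}$ in which the vectors of each vertex are pairwise orthogonal and $\sum_i\|u_i\|^2\leq1$. The
number of short edges $(u,v)\in F$ with $\sum_i\|u_i\|^2\geq 1/4$ is $O(n+|F|/\sqrt k)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We delete at most $128\eps m$ edges (Section~\ref{sec:sdp}). By Theorem~\ref{thm:short} with
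$F=E_\eps$, only $t=O(n+\eps m/\sqrt k)$ corrupted edges remain. The planted labeling satisfies all
other remaining edges. So the expected number of remaining edges that we violate is
$$O(\sqrt{tm\log k})=O\Bigl(\sqrt{nm\log k}+m\sqrt{\eps\log k/\sqrt k}\Bigr).$$
Finally, $\sqrt{\eps\log k/\sqrt k}\leq\eps+\log k/\sqrt k$.
\end{proof}

\subsection{Few Random Constraints are Short: Proof of Theorem~\ref{thm:short}}
Let $L=\lceil 72\ln(2k)\rceil$.

\begin{definition}
A \textit{sketch} is a set $S\subseteq V\times[k]$ together with a \textit{name} in $\{0,1\}^L$ for
each element of $S$. For every edge $(u,v)\in F$ and every $(u,i)\in S$, the sketch makes a
\textit{guess} for $\pi_{uv}(i)$. The guess is the label $j$ with $(v,j)\in S$ whose name is nearest to
that of $(u,i)$ in Hamming distance. Ties are broken by a fixed rule, and a fixed label is guessed if
there is no candidate. Let $Q$ be the number of guesses and $N$ the number of correct ones.
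\end{definition}

The guesses of a given sketch do not depend on the permutations, so few of them should be correct.

\begin{lemma}\label{lem:sketch}
With probability at least $1-e^{-n}$, every sketch satisfies $N=O(|S|+n+Q/\sqrt k)$.
\end{lemma}
\begin{proof}
Fix a sketch. Suppose that it makes $q$ guesses on some edge, and let $X$ be the number of correct
ones. Any given $r\geq1$ of these guesses are all correct with probability at most
$(k-r)!/k!\leq(3/k)^r$, because $(k!/(k-r)!)^{1/r}\geq(k!)^{1/k}\geq k/3$. Hence
$$\E\,k^{X/2}\leq\E\,(1+\sqrt k)^X=\sum_{r\geq0}k^{r/2}\,\E\binom Xr
\leq\sum_{r\geq0}\binom qr\Bigl(\frac3{\sqrt k}\Bigr)^r\leq e^{3q/\sqrt k}.$$
The edges are independent, so $\E\,k^{N/2}\leq e^{3Q/\sqrt k}$. By Markov's inequality,
\begin{equation}\label{eq:sketch}
\frac{\ln k}{2}\,N\leq\frac{3Q}{\sqrt k}+|S|\ln(k2^L)+2n
\end{equation}
fails with probability at most $e^{-2n}(k2^L)^{-|S|}$. There are $\binom{nk}{s}2^{Ls}$ sketches with
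$|S|=s$, so these probabilities add up to $e^{-2n}(1+1/k)^{nk}\leq e^{-n}$. Since $L=O(\log k)$,
inequality~(\ref{eq:sketch}) gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Fix permutations for which Lemma~\ref{lem:sketch} holds, and fix the vectors. We build a random
sketch. Choose $\tau\in(0,1)$ uniformly, and let $S=\{(u,i):\|u_i\|^2\geq\tau\}$. Independently choose
$L$ random hyperplanes, and let the name of $(u,i)$ record the side of each on which $u_i$ lies. Since
$\Pr((u,i)\in S)=\|u_i\|^2$, we have $\E|S|\leq n$ and $\E Q\leq|F|$. By the lemma,
$$\E N=O(n+|F|/\sqrt k).$$
It remains to show that each edge $(u,v)$ counted in the theorem contributes a constant to $\E N$.

Call a label $i$ \textit{tight} if $u_i\neq0$ and $\|u_i-v_j\|\leq\|u_i\|/2$, where $j=\pi_{uv}(i)$.
The other labels have total weight $\sum\|u_i\|^2\leq4\ell_{uv}\leq1/16$. So the tight labels have
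total weight at least $1/4-1/16=3/16$.

Let $i$ be tight. Then $\|v_j\|\geq\|u_i\|/2$, so $(u,i)$ and $(v,j)$ both lie in $S$ with probability
at least $\|u_i\|^2/4$. The angle between $u_i$ and $v_j$ is at most $\arcsin(1/2)$, that is,
$\rho(u_i,v_j)\leq1/6$. Every other nonzero $v_{j'}$ is orthogonal to $v_j$, so
$\rho(u_i,v_{j'})\geq1/3$. By Hoeffding's inequality, with probability at least
$1-ke^{-L/72}\geq1/2$, fewer than $L/4$ hyperplanes separate $u_i$ from $v_j$ while more than $L/4$
separate it from each such $v_{j'}$. This event is independent of $\tau$. Thus the sketch guesses
$\pi_{uv}(i)$ correctly with probability at least $\|u_i\|^2/8$. Summing over the tight labels, we see
that the edge contributes at least $3/128$ to $\E N$.
\end{proof}

\section{Random Initial Constraints}

\begin{theorem}\label{thm:three}
Let $k\geq 3$. There is an algorithm that, with probability at least $1-e^{-n}$ over an instance from
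the third model, violates $O(\eps m+n+m/\sqrt k)$ edges.
\end{theorem}
\begin{proof}
Solve the standard SDP, and give each vertex $u$ a label $i$ that maximizes $\|u_i\|$. At most
$\eps m$ edges are corrupted, and at most $128\eps m$ are long. Consider the other edges.

The initial constraints, restricted to $\{1,\dots,k-1\}$, are independent uniformly random
permutations. Apply Theorem~\ref{thm:short} to them, with $F=E$ and the vectors $u_i$ for $i\neq0$.
A short uncorrupted edge stays short when the label $0$ is dropped. So all but $O(n+m/\sqrt k)$ of these
edges $(u,v)$ have $\sum_{i\neq0}\|u_i\|^2<1/4$. For each such edge, $\|u_0\|>\sqrt3/2$ and
$$\|v_0\|\geq\|u_0\|-\sqrt{\ell_{uv}}>\frac{\sqrt3}2-\frac18>\frac1{\sqrt2}.$$
Both endpoints therefore get the label $0$, and the edge is satisfied.
\end{proof}

\end{document}
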